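\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark}{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Sharp rates and loss of chaos for topological interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ agents which copy the velocity of a partner chosen according to its proximity rank, with a weight $K$. For $K$ of bounded variation we show that the $j$-particle marginal is within $O(j^2/N+j\,\omega(N^{-1/2}))$ of its kinetic limit in total variation, where $\omega$ is the second $L^1$ modulus of smoothness of $K$. Both terms are attained. For $K\in C^2$ and $j\ge2$ the error is exactly of order $\min(1,j^2/N)$, whatever the initial density. Chaos also propagates for all non-increasing integrable kernels and for all Osgood continuous ones. It fails for a kernel which is H\"older continuous of every exponent less than one.
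\end{abstract}

\section{Introduction}

A kinetic equation describes a large particle system only as long as a few tagged particles remain almost independent. This property, the propagation of chaos, has been studied for stochastic models since the work of Kac \cite{Kac}, see \cite{Sz}. For jump processes with bounded binary interactions its size is well understood: the law of $j$ particles out of $N$ differs from a product by $O(j^2/N)$ in total variation \cite{GM,PPS}. For diffusions, sharp rates have recently been obtained for smooth interactions which are not binary \cite{AL}.

Observations of starling flocks \cite{Bal} indicate that a bird weights its neighbours by their rank rather than by their distance. Such interactions are called topological. Deterministic models of this kind were introduced in \cite{Has}, and their mean-field limit is treated in \cite{BCR,BPR}; see also the account in \cite{MPRT}, which reports an extension to bounded non-increasing weights. We are concerned with the jump process of Blanchet and Degond \cite{BD}, in which the partner is drawn according to a function $K$ of the normalized rank. Degond and Pulvirenti \cite{DP} proved propagation of chaos for a class of analytic $K$, with an error $2^j(N-1)^{-\varepsilon(t)}$, where $\varepsilon(t)$ decays exponentially. The best result we know is due to Degond, Pulvirenti and Rossi \cite{DPR}, who obtained $je^{C_Kt}/\sqrt{N-1}$ for Lipschitz $K$ by a coupling.

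The aim of this paper is to find the true rate, and to decide how much regularity of $K$ is needed. Theorem \ref{T1} gives the bound $j^2/N+j\,\omega(N^{-1/2})$ for every $K$ of bounded variation. This is $O(j^2/N)$ for the kernels of \cite{DP}, and it extends the rate of \cite{DPR} to discontinuous kernels. The same theorem gives convergence for unbounded kernels such as $r^{-\sigma}$, $0<\sigma<1$, and for log-Lipschitz ones. Theorem \ref{T2} shows that both terms in the bound are needed. Since the model makes sense for every continuous $K$, one could expect continuity to suffice for convergence. Theorem \ref{T3} disproves this, even for kernels which belong to all the classes $C^\alpha$, $\alpha<1$. It also shows that the exponent $1/2$ of \cite{DPR} cannot be raised for general Lipschitz kernels.

The difficulty is that a rank depends on all the particles, so that there is no hierarchy of the usual form. On the other hand the coupling of \cite{DPR} pays for the fluctuations of the ranks, which are of order $N^{-1/2}$. To exploit their cancellation we evolve the observables, and we control their first and second differences with respect to the particles.

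Several ingredients come from elsewhere. Second order estimates on a backward equation are the basis of \cite{MMW,CST}, where they are performed on the space of measures; here they are performed on the $N$-particle system. Conditions on first and second differences of the jump rates appear, for entropy estimates, in \cite{LZ}. The role of Bernstein polynomials in this model was found in \cite{BD}. We also use Stone's lemma on nearest neighbours \cite{St}, and a resampling argument of Efron--Stein type \cite{ES}.

\section{The model}

We recall the process of \cite{BD,DP}. There are $N\ge3$ particles $z_i=(x_i,v_i)$, with positions in $\R^d$ or in the flat torus and velocities in $\R^d$. We write $Z=(z_1,\dots,z_N)$ and $n=N-1$. Given $i$, list the other particles by increasing distance from $x_i$, ties being resolved by increasing value of $(k-i)\bmod N$. The rank $R(i,k)\in\{1,\dots,n\}$ is the place of $k$ in this list, and $r(i,k)=R(i,k)/n$.

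Let $p=(p_1,\dots,p_n)$ be a probability vector. The particles move freely, and each has an independent Poisson clock of rate one. When the clock of $i$ rings, a rank is drawn with law $p$, and $i$ adopts the velocity of the particle having that rank. The generator is $\sum_iv_i\cdot\nabla_{x_i}+A^p$, where
\begin{equation}
A^p\Phi(Z)=\sum_i\sum_{k\ne i}p_{R(i,k)}\big[\Phi(Z^{i\leftarrow v_k})-\Phi(Z)\big]
\end{equation}
and $Z^{i\leftarrow w}$ is $Z$ with $v_i$ replaced by $w$. A \emph{kernel} is a left-continuous function $K:(0,1]\to[0,\infty)$ with $\int_0^1K=1$. Unless otherwise stated,
\begin{equation}\label{p}
p_R=\frac{K(R/n)}{\sum_{s=1}^nK(s/n)},
\end{equation}
and $N$ is so large that the denominator does not vanish.

The initial law is $f_0^{\otimes N}$, where $f_0$ is a probability density. We denote by $W^N(t)$ the law at time $t$ and by $f^N_j(t)$ its $j$-particle marginal. Given the jump times and the labels involved, the positions are the initial ones translated by a function of the initial velocities. Hence ties have probability zero at the jump times, and $W^N(t)$ is symmetric.

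For measures, $\|\mu\|=\sup_{|\varphi|\le1}\la\mu,\varphi\ra$ is the total variation norm, which is the $L^1$ norm for densities. The norm of $L^1(0,1)$ is $\|\cdot\|_1$. Up to Section \ref{conv}, $C$ denotes constants depending only on $d$.

\section{Kinetic description}

Let $f$ be a probability density, $\rho=\int f\,dv$, and $M_\rho(x,R)=\int_{|y-x|\le R}\rho(y)\,dy$. If $y$ has law $\rho$, then $M_\rho(x,|x-y|)$ is uniform on $[0,1]$. Therefore, for $H\in L^1(0,1)$,
\[
Q_H(f)(x,v)=\rho(x)\int H\big(M_\rho(x,|x-y|)\big)f(y,v)\,dy
\]
satisfies $\|Q_H(f)\|\le\|H\|_1$, and it is a probability density when $H$ is a kernel. The kinetic equation is
\begin{equation}\label{kin}
(\partial_t+v\cdot\nabla_x)f=-f+Q_K(f),\qquad f(0)=f_0 .
\end{equation}
By a solution we mean a mild solution in $C([0,\infty);L^1)$ whose values are probability densities. Then $f(t)^{\otimes N}$ evolves under the generator $\sum_iv_i\cdot\nabla_{x_i}+A^{f(t),K}$, where
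\[
A^{f,H}\Phi(Z)=\sum_i\int H\big(M_\rho(x_i,|x_i-y|)\big)\big[\Phi(Z^{i\leftarrow w})-\Phi(Z)\big]f(y,w)\,dy\,dw .
\]

To relate the two descriptions, set
\[
q_R(H)=\int_{(R-1)/n}^{R/n}H,\qquad
B_nH(r)=n\sum_{R=1}^nq_R(H)\binom{n-1}{R-1}r^{R-1}(1-r)^{n-R}.
\]
Draw $n$ independent particles from $f$, and select one with weight $q_R(H)$ according to its rank seen from $x$. The selected particle has density
\begin{equation}\label{bern}
B_nH\big(M_\rho(x,|x-y|)\big)f(y,w).
\end{equation}

We measure regularity by two norms. If $H(r)=\int\one_{r\le\theta}\,\lambda(d\theta)$ for a signed Radon measure $\lambda$ on $(0,1]$, we put
\[
\Lambda(H)=\int\theta\,|\lambda|(d\theta)=|H(1)|+\int_0^1r\,|dH(r)| .
\]
Every kernel has $\Lambda\ge1$, with equality if it is non-increasing. A kernel of total variation $V$ has $\Lambda\le1+2V$. We call $H$ \emph{regular} if it is Lipschitz and $H'$ has bounded variation. In that case $H(r)=H(1)+\int_{(0,1]}(\theta-r)_+\,\nu(d\theta)$, and we put
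\[
\Gamma(H)=|H(1)|+\int\theta\,|\nu|(d\theta)=|H(1)|+|H'(1)|+\int_0^1r\,|dH'(r)| .
\]
Thus, to bound a seminorm of $H$ by $\Lambda(H)$ it suffices to treat $H=\one_{(0,\theta]}$. To bound it by $\Gamma(H)$ it suffices to treat $H=1$ and $H=(\theta-r)_+$. Finally we set
\[
\delta_N=\sum_{R=1}^n|p_R-q_R(K)| .
\]

\begin{lemma}\label{L1}
The operator $B_n$ maps kernels to kernels, and
\[
\Lambda(B_nH)\le\Lambda(H),\qquad\|B_nH-H\|_1\le\Gamma(H)/n .
\]
Moreover $B_nH\to H$ in $L^1$ for every $H\in L^1$. If $K(r)=\lambda([r,1])$ and $p$ is given by \eqref{p}, then
\begin{equation}\label{delta}
\delta_N\le2\int\min(\theta,1/n)\,|\lambda|(d\theta).
\end{equation}
\end{lemma}

\begin{proof}
We have $B_nH(r)=\E H((S+U)/n)$, where $S$ is binomial with parameters $(n-1,r)$ and $U$ is independent and uniform on $[0,1]$. This operator preserves positivity, constants, integrals and monotonicity. In particular $\Lambda(B_n\one_{(0,\theta]})=\theta$, which gives the first inequality.

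Let $H=(\theta-r)_+$. Since $\E(S+U)/n\le r+\frac1{2n}$, Jensen's inequality gives $B_nH\ge H-\frac1{2n}\one_{(0,\theta]}$. The integrals of $H$ and $B_nH$ agree, so $\|B_nH-H\|_1=2\int(H-B_nH)_+\le\theta/n$. This gives the second inequality. The convergence follows by density, $B_n$ being a contraction of $L^1$.

For $H=\one_{(0,\theta]}$ we have $\sum_R|H(R/n)/n-q_R(H)|\le\min(\theta,1/n)$. We integrate in $\theta$. Normalizing the vector $(K(R/n)/n)_R$ at most doubles its $\ell^1$ distance from the probability vector $q(K)$, whence \eqref{delta}.
\end{proof}

\section{Differences}

We write $D_l\Phi$ for the difference of the values of $\Phi$ at two configurations which differ only in $z_l$. For $l\ne m$, $D_lD_m\Phi$ is the corresponding mixed difference over four configurations. We set
\[
a(\Phi)=\sup|D_l\Phi|,\qquad b(\Phi)=\sup|D_lD_m\Phi| ,
\]
the suprema being over all labels and configurations. Our purpose is to propagate these two seminorms. We begin with Stone's lemma \cite{St}, adapted to our rule for ties.

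\begin{lemma}\label{L2}
There is $\gamma=\gamma(d)\ge1$ such that $\#\{i\neq l:R(i,l)\le s\}\le\gamma s$ for all $Z$, $l$ and $s$.
\end{lemma}

\begin{proof}
On the torus, represent each point by a lift nearest to $x_l$. Cover $\R^d\setminus\{x_l\}$ by $\gamma-1$ cones with apex $x_l$, inside each of which all angles are less than $\pi/3$. Among the particles of one cone with $R(i,l)\le s$, take one farthest from $x_l$. All the others are strictly closer to it than $x_l$ is, so the cone contains at most $s$ such particles. The particles with $x_i=x_l$ have distinct values of $R(i,l)$, by the cyclic rule, so they contribute at most $s$.
\end{proof}

Given $H$, let $q=q(H)$, $\pi_{ik}=q_{R(i,k)}$ and $\pi_{ii}=0$.

\begin{lemma}\label{L3}
For all $l\ne m$ and all configurations,
\begin{gather}
\sum_i|\pi_{il}|+\sum_{i,k}|D_l\pi_{ik}|\le C\Lambda(H),\label{first}\\
|\pi_{ml}|+\sum_k|D_l\pi_{mk}|+\sum_i|D_l\pi_{im}|+\sum_{i,k}|D_lD_m\pi_{ik}|\le C\,\Gamma(H)/N.\label{second}
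\end{gather}
\end{lemma}

\begin{proof}
For $H=\one_{(0,\theta]}$, the vector $nq$ is a convex combination of vectors $\one_{R\le s}$, the mean value of $s$ being $n\theta$. So for \eqref{first} it is enough to prove the bound $Cs$ when $q_R=\one_{R\le s}$. The first sum is at most $\gamma s$. In the second, the terms with $i=l$ give at most $2s$. For $i\ne l$, the set of the $s$ nearest neighbours of $i$ changes only if it contains $l$ in one of the two configurations. This happens for at most $2\gamma s$ labels $i$, and then $\sum_k|D_l\pi_{ik}|\le2$.

Inequality \eqref{second} is obvious for $H=1$. Let $H=(\theta-r)_+$, $s=\lceil n\theta\rceil$ and $\varepsilon=\min(n^{-2},\theta/n)$, so that $s\varepsilon\le2\theta/n$. Then $q_R=0$ for $R>s$, and
\[
0\le q_R\le\theta/n,\qquad|q_{R+1}-q_R|\le\varepsilon .
\]
Moreover $q_{R+2}-2q_{R+1}+q_R$ vanishes except for at most three values of $R$, all at most $s$. We must bound each term by $C\theta/n$.

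This is clear for $\pi_{ml}$, $D_l\pi_{ml}$ and $D_l\pi_{lm}$. If $l\notin\{i,k\}$, moving $l$ changes $R(i,k)$ by at most one. Hence $|D_l\pi_{ik}|\le\varepsilon$, and this difference vanishes unless $R(i,k)\le s$ in one of the two configurations. That leaves at most $2s$ terms when $i=m$ is fixed, and at most $2\gamma s$ terms when $k=m$ is fixed. The second and third terms of \eqref{second} are thus controlled. So is the part of the last sum in which $i$ or $k$ belongs to $\{l,m\}$, by the triangle inequality.

For $i,k\notin\{l,m\}$ write $R(i,k)=R^0+\chi_l+\chi_m$. Here $R^0$ is the rank after deletion of $l$ and $m$, and $\chi_l$ is the indicator that $l$ precedes $k$ in the list of $i$. Since $\chi_l$ does not depend on $z_m$, nor $\chi_m$ on $z_l$, the quantity $|D_lD_m\pi_{ik}|$ is either zero or $|q_{R^0+2}-2q_{R^0+1}+q_{R^0}|\le2\varepsilon$. For each $i$, at most three labels $k$ contribute. If one does, then $R^0\le s$ and $\chi_l=1$ for one of the two values of $z_l$, in which case $R(i,l)\le s+1$. By Lemma \ref{L2} this occurs for at most $2\gamma(s+1)$ labels $i$. The remaining sum is therefore at most $24\gamma s\varepsilon$.
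\end{proof}

\begin{lemma}\label{L4}
Let $H$ be a regular kernel, $\Lambda=\Lambda(H)$, $\Gamma=\Gamma(H)$, and let $\mathcal P_t$ be the semigroup of the process with weights $q(H)$. For bounded measurable $\Phi$,
\[
a(\mathcal P_t\Phi)\le e^{C\Lambda t}a(\Phi),\qquad
b(\mathcal P_t\Phi)\le e^{C\Lambda t}\Big(b(\Phi)+\frac{C\Gamma t}N\,a(\Phi)\Big).
\]
\end{lemma}

\begin{proof}
Write $a=a(\Phi)$, $b=b(\Phi)$, $F_{ik}(Z)=\Phi(Z^{i\leftarrow v_k})$ and $G_{ik}=F_{ik}-\Phi$, so that $|G_{ik}|\le a$. A single jump acts by $P\Phi=\frac1N\sum_{i,k}\pi_{ik}F_{ik}$. We apply the discrete Leibniz rule. Since $\sum_k\pi_{ik}=1$, we may replace $F_{ik}$ by $G_{ik}$ whenever it multiplies a difference of $\pi_{ik}$. This gives
\begin{align*}
D_lP\Phi&=\frac1N\sum_{i,k}\big[\pi_{ik}D_lF_{ik}+(D_l\pi_{ik})G_{ik}\big],\\
D_lD_mP\Phi&=\frac1N\sum_{i,k}\big[\pi_{ik}D_lD_mF_{ik}+D_l\pi_{ik}\,D_mG_{ik}+D_m\pi_{ik}\,D_lG_{ik}+(D_lD_m\pi_{ik})G_{ik}\big].
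\end{align*}
In each factor, the variables which are not differenced are frozen at one of their two values, in a way independent of $i,k$.

The variable $z_l$ affects only the $l$-th particle of $Z^{i\leftarrow v_k}$, except that for $k=l$ it also affects the $i$-th. Hence $|D_lF_{ik}|\le a(1+\one_{k=l})$ and
\[
|D_lD_mF_{ik}|\le b\,(1+\one_{k\in\{l,m\}})+4a\,\one_{\{i,k\}=\{l,m\}} .
\]
Furthermore $|D_mG_{ik}|\le b$ if $m\notin\{i,k\}$, and $|D_mG_{ik}|\le2a$ always. We use \eqref{first} for the first identity and for the terms proportional to $b$ in the second, and \eqref{second} for the others. With $\beta=1+C\Lambda/N$ we obtain
\[
a(P\Phi)\le\beta a,\qquad b(P\Phi)\le\beta b+C\Gamma a/N^2 .
\]

The free flow acts on each particle separately, so it preserves $a$ and $b$. Given that there are $\nu$ jumps, at prescribed times, the two seminorms are thus at most $\beta^\nu a$ and $\beta^\nu b+\nu\beta^{\nu-1}C\Gamma a/N^2$. Since $\nu$ is Poisson with mean $Nt$, we have $\E\beta^\nu=e^{C\Lambda t}$ and $\E\nu\beta^{\nu-1}=Nte^{C\Lambda t}$.
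\end{proof}

\section{Estimates of the error term}

We now compare the two jump operators on a product measure. The gain with respect to the law of large numbers is that the fluctuations of the ranks are tested only against second differences.

\begin{lemma}\label{L5}
Let $f$ be a probability density, $K$ a kernel and $H$ a regular kernel. For bounded measurable $\Psi$,
\[
\big|\la f^{\otimes N},(A^{q(H)}-A^{f,K})\Psi\ra\big|\le CN\Lambda(H)\,b(\Psi)+N\|B_nH-K\|_1\,a(\Psi).
\]
\end{lemma}

\begin{proof}
Since $|(A^{f,B_nH}-A^{f,K})\Psi|\le N\|B_nH-K\|_1a(\Psi)$, it is enough to compare $A^{q(H)}$ with $A^{f,B_nH}$. Let $Z,Z'$ be independent with law $f^{\otimes N}$, and fix $i$. For a configuration $Y$ with velocities $w_k(Y)$ put
\[
g(Z,Y)=\sum_k\pi_{ik}(Y)\big[\Psi(Z^{i\leftarrow w_k(Y)})-\Psi(Z)\big].
\]
Let $Y^l$ be obtained from $Z$ by replacing $z_k$ with $z_k'$ for all $k\le l$, $k\ne i$. Then $\E g(Z,Y^0)$ is the $i$-th term of $\la f^{\otimes N},A^{q(H)}\Psi\ra$. By \eqref{bern}, $\E g(Z,Y^N)$ is the $i$-th term of $\la f^{\otimes N},A^{f,B_nH}\Psi\ra$.

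Fix $l\ne i$, and let $\tilde Z$ be $Z$ with $z_l$ replaced by $z_l'$. The exchange of $z_l$ and $z_l'$ preserves the law. It swaps $Z$ with $\tilde Z$ and $Y^{l-1}$ with $Y^l$. Therefore
\[
\E\big[g(Z,Y^{l-1})-g(Z,Y^l)\big]=\frac12\E\sum_k\big[\pi_{ik}(Y^{l-1})h(w_k(Y^{l-1}))-\pi_{ik}(Y^l)h(w_k(Y^l))\big],
\]
where $h(w)=\Psi(Z^{i\leftarrow w})-\Psi(Z)-\Psi(\tilde Z^{i\leftarrow w})+\Psi(\tilde Z)$ satisfies $|h|\le b(\Psi)$. The velocities of $Y^{l-1}$ and $Y^l$ differ only for $k=l$, and this pair of configurations has the law of $(Z,\tilde Z)$. So the last expression is bounded in absolute value by
\[
\frac{b(\Psi)}2\,\E\Big[\sum_k|\pi_{ik}(Z)-\pi_{ik}(\tilde Z)|+2\pi_{il}(\tilde Z)\Big].
\]
We sum over $i$ by means of \eqref{first}, and then over $l$.
\end{proof}

For a solution $f$ of \eqref{kin} we define
\[
\Delta^N_j(t)=f^N_j(t)-f(t)^{\otimes j}.
\]
The preceding estimates combine into a bound which requires no regularity of $K$.

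\begin{proposition}\label{P}
Let $K$ be any kernel, $f$ a solution of \eqref{kin}, and $p$ any probability vector. Let $(H_s)_{0\le s\le t}$ be a piecewise constant family of regular kernels, and set $\Gamma=\max_s\Gamma(H_s)$ and $\mathcal E(s)=\exp\big(C\int_s^t\Lambda(H_u)\,du\big)$. Then, for $1\le j\le N$,
\begin{equation}\label{main}
\|\Delta^N_j(t)\|\le Cj\int_0^t\mathcal E(s)\Big[\delta_N+\|K-H_s\|_1+\Lambda(H_s)\,\frac{j+(1+t)\Gamma}N\Big]ds .
\end{equation}
\end{proposition}

\begin{proof}
Let $|\varphi|\le1$ be a function of $j$ particles, and let $\Phi$ be the average of $\varphi(z_{i_1},\dots,z_{i_j})$ over all $j$-tuples of distinct labels. By symmetry $\la\Delta_j^N(t),\varphi\ra=\la W^N(t)-f(t)^{\otimes N},\Phi\ra$. Moreover
\[
a(\Phi)\le\frac{2j}N,\qquad b(\Phi)\le\frac{4j(j-1)}{N(N-1)}\le\frac{4j^2}{N^2}.
\]
Consider the process which uses the weights $q^u=q(H_u)$ at time $u$. Let $\Psi_s(Z)$ be the expectation of $\Phi$ at time $t$ when this process starts from $Z$ at time $s$. Applying Lemma \ref{L4} on the successive intervals, we get
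\[
a(\Psi_s)\le\frac{2j}N\,\mathcal E(s),\qquad b(\Psi_s)\le\frac{Cj(j+t\Gamma)}{N^2}\,\mathcal E(s).
\]
All the generators involved are bounded perturbations of the same free flow. Thus Duhamel's formula holds for bounded measurable $\Phi$, and gives
\begin{align*}
\la W^N(t),\Phi\ra&=\la f_0^{\otimes N},\Psi_0\ra+\int_0^t\la W^N(s),(A^p-A^{q^s})\Psi_s\ra\,ds,\\
\la f(t)^{\otimes N},\Phi\ra&=\la f_0^{\otimes N},\Psi_0\ra+\int_0^t\la f(s)^{\otimes N},(A^{f(s),K}-A^{q^s})\Psi_s\ra\,ds .
\end{align*}
The first integrand is at most $N(\delta_N+\|K-H_s\|_1)a(\Psi_s)$ in absolute value. The second is estimated by Lemma \ref{L5}, together with $\|B_nH_s-K\|_1\le\|K-H_s\|_1+\Gamma/n$. Subtracting the two identities and recalling that $\Lambda(H_s)\ge1$, we find \eqref{main}.
\end{proof}

\section{Convergence}\label{conv}

Extend $K$ to an even function of period $2$, and set
\[
\omega(h)=\sup_{0<u\le h}\int_0^1|K(r+u)-2K(r)+K(r-u)|\,dr .
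\]
We say that $K$ is \emph{Osgood continuous} if $|K(r)-K(r')|\le\eta(|r-r'|)$ for a non-decreasing function $\eta$ with $\eta(0^+)=0$ and $\int_0^1dh/\eta(h)=\infty$. We can now state the main estimate.

\begin{theorem}\label{T1}
Suppose that $\Lambda(K)<\infty$ or that $K$ is Osgood continuous. Then \eqref{kin} has a unique solution for every probability density $f_0$, and the following holds.

{\rm(a)} If $K$ has finite total variation $V$, there is $A=A(d,V)$ such that, for all $t\ge0$ and $1\le j\le N$,
\begin{equation}\label{rate}
\|\Delta^N_j(t)\|\le Ae^{At}\Big(\frac{j^2}N+j\,\omega(N^{-1/2})\Big).
\end{equation}

{\rm(b)} If $K(r)=(1-\sigma)r^{-\sigma}$ with $0<\sigma<1$, then $\|\Delta^N_j(t)\|\le Ae^{At}(j^2/N+jN^{\sigma-1})$ with $A=A(d,\sigma)$.

{\rm(c)} In all cases $\|\Delta_j^N(t)\|\to0$ for each fixed $j$, uniformly in $f_0$ and for $t$ in bounded intervals.
\end{theorem}

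\begin{remark}
One has $\omega(h)=O(h^2)$ for regular $K$, and then \eqref{rate} is $O(j^2/N)$. One has $\omega(h)=O(h^{1+\alpha})$ for $K\in C^{1,\alpha}$, $\omega(h)=o(h)$ for Lipschitz $K$, and $\omega(h)\le2Vh$ in general. As $\|\Delta^N_j\|\le2$, the rate $j/\sqrt N$ holds for every kernel of bounded variation, for instance for the uniform choice among the nearest $\theta N$ neighbours.

There is no convergence uniform in time. Indeed for $K=1$ the probability $P(t)$ that $v_1=v_2$ solves $P'=2(1-P)/n$, and so tends to one. We do not know whether the growth in $t$ has to be exponential.
\end{remark}

\noindent{\bf Proof.} Uniqueness follows from (c), which we shall prove for an arbitrary solution. We first construct a solution when $\Lambda(K)<\infty$, and then choose $H_s$ in Proposition \ref{P} case by case.

\subsection{Existence}

Let $\Lambda(K)<\infty$, $|\varphi|\le1$ and $\Theta(Z)=\frac1N\sum_{i,k}q_{R(i,k)}(K)\varphi(x_i,v_k)$. By \eqref{first}, $a(\Theta)\le C\Lambda(K)/N$. By \eqref{bern}, $\la f^{\otimes N},\Theta\ra=\la Q_{B_nK}(f),\varphi\ra$. We replace the factors $f$ by another probability density $g$, one at a time, and let $N\to\infty$. The result is
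\[
\|Q_K(f)-Q_K(g)\|\le C\Lambda(K)\|f-g\| .
\]
The mild form of \eqref{kin} preserves probability densities, so Picard iteration yields a global solution.

\subsection{Rates}

Let $\zeta_h(u)=h^{-2}(h-|u|)_+$ and $H=K*\zeta_h$. This is a regular kernel of total variation at most $V$, with $H'(1)=0$ and
\[
H''(r)=h^{-2}\big[K(r+h)-2K(r)+K(r-h)\big].
\]
Hence $\Lambda(H)\le1+2V$ and $\Gamma(H)\le1+V+h^{-2}\omega(h)$. Since $\zeta_h$ is even, $\|K-H\|_1\le\omega(h)$. By \eqref{delta}, $\delta_N\le2(1+2V)/n$. Taking $H_s=H$ and $h=N^{-1/2}$ in \eqref{main} proves (a).

For (b), take $H$ proportional to $\min(K,K(1/N))$. Then $\Lambda(H)=1$ and $\Gamma(H)=O(N^\sigma)$, while $\|K-H\|_1$ and $\delta_N$ are $O(N^{\sigma-1})$.

\subsection{General kernels}

If $\Lambda(K)<\infty$, then $\delta_N\to0$ by \eqref{delta} and dominated convergence. Take $H_s=B_mK$ with $m$ fixed. By Lemma \ref{L1} and \eqref{main},
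\[
\limsup_N\ \sup_{f_0,\;t\le T}\|\Delta_j^N(t)\|\le CjTe^{C\Lambda(K)T}\|K-B_mK\|_1 ,
\]
and we let $m\to\infty$.

Let now $K$ be Osgood continuous, so that again $\delta_N\to0$. We may assume that $K$ is not constant, in which case $\eta(h)/h$ is bounded below on $(0,1]$. The kernels $H^k=K*\zeta_{2^{-k}}$ satisfy
\[
\|K-H^k\|_1\le\eta(2^{-k}),\qquad\Lambda(H^k)\le C_K2^k\eta(2^{-k}).
\]
Put $T_k=c\,2^{-k}/\eta(2^{-k})$, with $c=c(K,d)\le1$ so small that $\exp(C\Lambda(H^k)T_k)\le\sqrt2$. The Osgood condition gives $\sum_kT_k=\infty$. Fix $k_1$. Going backwards from $t\le T$, use $H^{k_1}$ for a time $T_{k_1}$, then $H^{k_1+1}$ for a time $T_{k_1+1}$, and so on. Time zero is reached after a number of steps bounded in terms of $k_1$ and $T$, and
\[
\int_0^t\mathcal E(s)\|K-H_s\|_1\,ds\le\sum_{k\ge k_1}2^{(k-k_1+1)/2}\,2^{-k}\le C2^{-k_1}.
\]
The other terms in \eqref{main} vanish as $N\to\infty$. Since $k_1$ is arbitrary, (c) follows.

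It remains to prove existence in this case. Let $f^k$ solve \eqref{kin} with kernel $H^k$. Apply \eqref{main} to $f^k$, with $j=1$, with the same family $H_s$, and with the weights \eqref{p} of $K$. This adds at most $2\|K-H^k\|_1$ to the bracket. Comparing $f^k$ and $f^{k'}$ with the same $f_1^N$ and letting $N\to\infty$, we obtain
\[
\limsup_{k,k'\to\infty}\ \sup_{t\le T}\|f^k(t)-f^{k'}(t)\|\le C2^{-k_1}
\]
for every $k_1$. So $(f^k)$ converges. Its limit solves \eqref{kin}, because $Q_K$ is the uniform limit of the continuous maps $Q_{H^k}$. \hfill$\blacksquare$

\section{Optimality}

In this section and the next we use the following consequence of Theorem \ref{T1}. For bounded measurable $\psi$, the convergence of the first two marginals gives
\begin{equation}\label{lln}
\frac1N\sum_i\psi(z_i(t))\to\la f(t),\psi\ra\quad\text{in probability.}
\end{equation}

\begin{theorem}\label{T2}
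{\rm(a)} For all weights $p$, all probability densities $f_0$ and $g$, and $2\le j\le N$,
\[
\|f^N_j(t)-g^{\otimes j}\|\ge\frac{1-e^{-2t}}3\,\min\Big(1,\frac{j(j-1)}{N-1}\Big).
\]

{\rm(b)} Let $0\le\beta\le1$, and let $K$ be proportional to $(\frac12-r)^\beta\one_{r\le1/2}$, so that $\omega(h)=O(h^{1+\beta})$. There is $f_0\in C_c^\infty(\R^{2d})$ such that, for $0<t\le1$, $N$ large and all $1\le j\le N$,
\[
\|\Delta^N_j(t)\|\ge c\,\min\Big(1,\frac{j^2}N+\frac j{N^{(1+\beta)/2}}\Big),\qquad c=c(t,\beta)>0 .
\]
\end{theorem}

\begin{remark}
For a regular kernel, any initial density, fixed $t>0$ and $j\ge2$, the error is therefore exactly of order $\min(1,j^2/N)$. In particular it tends to zero if and only if $j=o(\sqrt N)$.
\end{remark}

\begin{proof}
(a) Let $N-Y(t)$ be the number of distinct velocities. The variable $Y$ never decreases, and it increases by one when a particle whose velocity is not shared jumps. There are at least $N-2Y$ such particles. Thus $\frac d{dt}\E Y\ge N-2\E Y$, and $\E Y(t)\ge\frac N2(1-e^{-2t})$.

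The configuration contains $M$ disjoint pairs with equal velocities, where $Y/2\le M\le N/2$. A uniformly chosen set of $j$ particles contains a given pair with probability $\alpha=\frac{j(j-1)}{N(N-1)}$, and two given disjoint pairs with probability at most $\alpha^2$. By the second moment inequality, it contains one of the $M$ pairs with probability at least
\[
\frac{M\alpha}{1+M\alpha}\ge\frac{Y\alpha}{2+N\alpha}.
\]
By symmetry, $f_j^N(t)$ gives mass at least $\frac16(1-e^{-2t})\min(1,N\alpha)$ to the set where two velocities coincide. This set is negligible for $g^{\otimes j}$, and (a) follows.

(b) Let $g$ be a smooth density supported in $\{|x|\le1,|v|\le1\}$, and
\[
f_0(x,v)=\tfrac12g(x,v)+\tfrac12g(x-100e_1,v-3e_1).
\]
For $t\le1$ the particles form two clusters, within distance $5$ of $0$ and of $100e_1$, and each particle ranks its own cluster first. Let $N_1$ be the size of the first cluster, and $\mathcal A=\{|x|\le5,|v|\ge2\}$. If $N_1\ge N/2+1$, the first cluster never copies from the second, and no particle enters $\mathcal A$. This event has probability tending to $1/2$, so $f(t)$ vanishes on $\mathcal A$ by \eqref{lln}.

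With probability bounded below, $N/3\le N_1\le n/2-\sqrt n$. In this case the second cluster never copies from the first. A particle of the first cluster lies in $\mathcal A$ at time $t$ if it has jumped and its last jump used a rank $R\ge N_1$. Given the initial state, these events are independent and have probability
\[
(1-e^{-t})\sum_{R\ge N_1}p_R\ge cN^{-(1+\beta)/2}.
\]
Given $N_1\ge N/3$, at least $j/6$ of the particles $1,\dots,j$ belong to the first cluster with probability at least $1/5$, by Markov's inequality. So one of these $j$ particles lies in $\mathcal A$ with probability at least $c\min(1,jN^{-(1+\beta)/2})$. Together with (a), this proves (b).
\end{proof}

\section{A counterexample}

We finally show that continuity of $K$ does not imply propagation of chaos.

\begin{theorem}\label{T3}
For every $d\ge1$ there are a smooth bounded probability density $f_0$ on $\R^{2d}$, a smooth function $0\le\psi\le1$ and two kernels with the following properties.

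{\rm(a)} The first kernel satisfies $|K(r)-K(r')|\le Ch\log^{18}(1/h)$ for $h=|r-r'|\le1/e$, and
\[
\limsup_{N\to\infty}\ \la f^N_2(1)-f^N_1(1)^{\otimes2},\psi\otimes\psi\ra>0 .
\]

{\rm(b)} The second kernel is Lipschitz, and $\|\Delta^N_1(1)\|\ge cN^{-1/2}(\log N)^{-17}$ for some $c>0$ and infinitely many $N$.
\end{theorem}

\begin{remark}
In {\rm(a)} the kernel belongs to $C^\alpha$ for all $\alpha<1$, and $f_2^N(1)$ does not converge to a product $g^{\otimes2}$, even weakly. By Theorem \ref{T1} this cannot happen for the modulus $h\log(1/h)$. We do not know whether the Osgood condition is the exact threshold. The datum $f_0$ has unbounded support in $x$ and in $v$.
\end{remark}

\noindent{\bf Proof.} We build a chain of amplifiers. Most of the mass forms a core at rest. Far from it there are thin layers of fast particles, placed at ranks where $K$ vanishes. A small shift of their ranks allows the core to copy them. The new fast particles overtake the layers of the previous level and shift the ranks there by a larger amount. The sign of an initial fluctuation decides whether the chain starts.

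Below, $k$ and $m$ denote levels and $t\le1$. We fix a large integer $k_0$, and the constants $c,C$ do not depend on it.

\subsection{Construction}

Let
\[
\ell_k=(k!)^{-7},\qquad\theta_k=k^{-6}\ell_k,\qquad J_k=\big(\tfrac1{k+1},\tfrac1k\big].
\]
For $k\ge k_0$, the \emph{teeth} of level $k$ are the intervals $(y,y+\theta_k]$, with $y\in\ell_k\mathbb Z$ in the middle third of $J_k$. Their total length lies between $ck^{-8}$ and $Ck^{-8}$. We choose the heights
\[
h_k=k^{18}\theta_k=k^5\ell_{k-1}\ \text{ in case (a)},\qquad h_k=\theta_k\ \text{ in case (b)}.
\]
To each tooth we attach a trapezoid. It equals $h_k$ on $[y+4\theta_k,y+\ell_k/2]$ and decreases linearly to zero over a length $\theta_k$ on either side. Let $\kappa$ be the sum of these trapezoids, whose supports are disjoint. For each tooth,
\begin{equation}\label{kappa}
\kappa=0\ \text{ on }[y-0.45\ell_k,\,y+3\theta_k],\qquad\kappa=h_k\ \text{ on }[y+4\theta_k,\,y+\ell_k/2].
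\end{equation}
We set $K(r)=\kappa(1-r)+(1-\int\kappa)\chi(r)$, where $\chi$ is a fixed smooth probability density supported in $[\frac14,\frac12]$. In case (b), $K$ is Lipschitz. In case (a),
\[
|\kappa(u)-\kappa(u')|\le\sup_k\min(h_k,k^{18}|u-u'|)
\]
and $h_k\le e^{-k}$, which gives the stated modulus. For large $N$ the denominator in \eqref{p} lies between $n/2$ and $2n$.

Cut $J_k$ into its teeth and the complementary intervals, and number these $s_k$ pieces from right to left. Starting from $D_{k_0-1}=1$ and $w_{k_0-1}=0$, define
\[
w_k=100k^2D_{k-1},\qquad D_k=40s_kw_k .
\]
The $s$-th piece of $J_k$ receives the abscissa $\xi=D_k+10sw_k$. It receives the speed $w=w_k$ if it is a tooth, and $w=0$ otherwise. The \emph{core} $(1/k_0,1)$, which counts as level $k_0-1$, receives $\xi=w=0$. Draw $U$ uniformly in $(0,1)$, and let $(\xi,w)$ be the values attached to its piece. Then $f_0$ is the law of $(\xi e_1+x',we_1+v')$, where $(x',v')$ is independent of $U$ and has a smooth density supported in $\{|x'|\le1,|v'|\le1\}$.

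Each particle thus has a label $U_i$ and a level, both fixed in time. We set
\[
F(u)=\tfrac1n\#\{i:U_i\le u\},
\]
and we denote by $L_k$ the number of labels in the teeth of level $k$. At all times each velocity is within distance $1$ of some $w_ke_1$, and we then say that it has \emph{class} $k$ and speed $w_k$. Let $\xi_i(t)$ be the initial abscissa plus the time integral of the speed. It is non-decreasing, and $|x_i(t)-\xi_i(t)e_1|\le2$. Hence distances may be compared on the abscissae whenever the margin exceeds $8$.

\subsection{Ranks and jump rates}

Let $S_k(t)$, $k\ge k_0$, count the jumps in which a velocity of class at least $k$ is adopted. A particle is \emph{$k$-clean} if it has made no such jump. All but at most $S_k$ particles are $k$-clean. The abscissa of a $(k+1)$-clean particle of level at most $k$ has increased by at most $w_k$. Let $Y_k(t)$ be the number of core particles with abscissa at least $2D_k$.

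A \emph{leader} is a particle with label in a tooth which has not yet jumped. A leader $l$ of level $k$ has $D_k\le\xi_l\le\frac32D_k$. We call $(i,l)$ a \emph{$k$-pair} if $l$ is such a leader and $\xi_i\le D_k/4$. If its tooth is $(y,y+\theta_k]$, then
\begin{equation}\label{depth}
F(y)+\frac{Y_k}n\le1-r(i,l)\le F(y+\theta_k)+\frac{S_{k+1}}n .
\end{equation}
Indeed $n(1-r(i,l))$ is the number of particles farther from $i$ than $l$. The particles with label at most $y$, and those counted by $Y_k$, have abscissa at least $\xi_l+9w_k$, so they are farther. The $(k+1)$-clean particles with label above $y+\theta_k$ have abscissa in $[0,\xi_l-9w_k]$, so they are nearer.

Let $\bar\kappa_k(t)$ be the maximum of $\kappa(1-r(i,l))$ over the $k$-pairs, or zero if there are none. We claim that, as long as $F(1/k_0)+S_k/n<1/4$,
\begin{equation}\label{int}
\text{the intensity of $S_k$ is at most}\quad CS_k+C\sum_{k'\ge k}L_{k'}\bar\kappa_{k'} .
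\end{equation}
The jumps in which one of the two particles is not $k$-clean have total intensity at most $CS_k$, since $p_R\le C/N$. In the remaining jumps counted by $S_k$, the partner $l$ is a leader of some level $k'\ge k$, and the jumping particle $i$ is $k$-clean. There are two possibilities.

If $i$ has level less than $k'$, then $\xi_i\le\frac32D_{k'-1}\le D_{k'}/4$, so $(i,l)$ is a $k'$-pair. By \eqref{depth} we have $r(i,l)>3/4$, and the intensity of this jump is at most $2\bar\kappa_{k'}/n$.

If $i$ has level at least $k'$, then $\xi_i\ge D_{k'}$. The $k$-clean core particles have abscissa at most $D_{k'}/4$, so they are all farther from $i$ than $l$. Hence $r(i,l)\le F(1/k_0)+S_k/n<1/4$, where $K$ vanishes. This proves \eqref{int}.

We shall use \eqref{int} as follows. Suppose that the intensity of $S_k$ is at most $CS_k+I$ until $S_k$ exceeds a value $\vartheta$. Stopping at that time, and applying Gronwall's lemma and Markov's inequality, we get
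\begin{equation}\label{markov}
\P(S_k(1)>\vartheta)\le CI/\vartheta .
\end{equation}

\subsection{The initial fluctuation}

We take $N=\lceil1/(m\ell_m^2)\rceil$ and let $m\to\infty$. Let $G$ be the event that
\[
\sup_u|F(u)-u|\le\tfrac12\theta_{m-1},\qquad L_k\ge cNk^{-8},\qquad\sum_{k'\ge k}L_{k'}\le CNk^{-7}\qquad(k_0\le k\le m+1).
\]
We have $\theta_{m-1}\sqrt N\ge\sqrt m$, and the uniform error of an empirical distribution function is of order $N^{-1/2}$ in probability. Using also Chebyshev's inequality for the binomial counts, we find $\P(G)\to1$. Define
\begin{align*}
G_+&=G\cap\{0.1\ell_m\le F(u)-u\le0.3\ell_m\text{ on }J_m\},\\
G_-&=G\cap\{-0.4\ell_m\le F(u)-u\le-0.2\ell_m\text{ on }J_m\}.
\end{align*}
By the central limit theorem, $(F(1/m)-1/m)/\ell_m$ converges in law to a standard Gaussian. The oscillation of $F(u)-u$ on $J_m$ is of order $(|J_m|/N)^{1/2}\le\ell_m/\sqrt m$ in probability, as one sees by conditioning on the number of labels in $J_m$. Therefore $\P(G_\pm)\ge c$ for large $m$.

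From now on we condition on an initial state in $G$. Let $k_0\le k\le m+1$, and suppose that $S_k\le n\ell_{k-1}/10$. By \eqref{depth}, every $k'$-pair with $k'\ge k$ satisfies
\[
1-r(i,l)\le\frac1k+\frac{\theta_{m-1}}2+\frac{\ell_{k-1}}{10}<\frac1k+\frac{|J_{k-1}|}3 .
\]
No trapezoid of level less than $k$ meets this range. So $\bar\kappa_{k'}\le h_k\le k^5\ell_{k-1}$, and
\begin{equation}\label{tail}
\sum_{k'\ge k}L_{k'}\bar\kappa_{k'}\le Cn\ell_{k-1}k^{-2}.
\end{equation}
Let $B$ be the event that $S_k(1)>n\ell_{k-1}/10$ for some $k\in[k_0,m+1]$. By \eqref{int}--\eqref{tail}, its conditional probability is at most $C\sum_{k\ge k_0}k^{-2}\le1/4$.

\subsection{The two outcomes}

Suppose first that the initial state is in $G_-$, and consider the times at which $S_{k_0}\le n\ell_m/10$. Note that $\ell_m\le\theta_{m-1}$. By \eqref{depth}, $1-r(i,l)$ lies in $[y-\theta_k,y+3\theta_k]$ for the $k$-pairs with $k<m$, and in $[y-0.4\ell_m,y]$ for the $m$-pairs. So $\bar\kappa_k=0$ for all $k\le m$, by \eqref{kappa}. We now use \eqref{int} for $S_{k_0}$, and \eqref{tail} with $k=m+1$. Then \eqref{markov} gives
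\begin{equation}\label{off}
\P\big(S_{k_0}(1)>n\ell_m/10\,\big|\,G_-\big)\le Cm^{-2}.
\end{equation}

Suppose next that the initial state is in $G_+$. Call level $k$ \emph{open} when $\kappa(1-r(i,l))=h_k$ for all the $k$-pairs. By \eqref{kappa} and \eqref{depth}, outside $B$ level $m$ is always open, and a level $k<m$ is open from the moment when $Y_k\ge5n\theta_k$.

Set $t_m=0$ and $t_{k-1}=t_k+2k^{-2}$, so that $t_{k_0-1}<1$. For $k_0\le k\le m$, let $\mathcal I_k$ be the set of core particles whose clock rings exactly once in $[0,1]$, at a time in $(t_k,t_k+k^{-2}]$. Let $\mathcal L_k$ be the set of initial leaders of level $k$ whose clock does not ring in $[0,1]$. By Chebyshev's inequality, with probability $1-o(1)$,
\[
|\mathcal I_k|\ge cNk^{-2},\qquad|\mathcal L_k|\ge cNk^{-8}\qquad(k_0\le k\le m).
\]
Condition on such clocks. Call the jump of a particle of $\mathcal I_k$ \emph{good} if level $k$ is not open at that time, or if the partner belongs to $\mathcal L_k$. The particle has abscissa zero when it jumps. So, given the past, its jump is good with probability at least $h_k|\mathcal L_k|/(2n)\ge ch_kk^{-8}$. The number of good jumps thus dominates a binomial variable with mean at least $cNh_kk^{-10}$, and this exceeds $m^2$ for large $m$.

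We apply Chebyshev's inequality again and recall the bound on $B$. With conditional probability at least $1/2$, the event $B$ does not occur and each $\mathcal I_k$ makes at least $cNh_kk^{-10}$ good jumps. On this event we have the following implication.
\begin{quote}
$(*)$ If level $k$ is open from time $t_k$ on, then at least $cNh_kk^{-10}$ core particles adopt a velocity of class $k$ at their only jump, which occurs by time $t_k+k^{-2}$.
\end{quote}
At time $t_{k-1}$ these particles have abscissa at least $w_kk^{-2}\ge2D_{k-1}$. In case (a), for $k>k_0$, we deduce
\[
Y_{k-1}(t_{k-1})\ge cN\ell_{k-1}k^{-5}\ge5n\theta_{k-1},
\]
because $k_0$ is large. So level $k-1$ is open from time $t_{k-1}$ on. By descending induction, the conclusion of $(*)$ holds for $k=k_0$ in case (a). In case (b) we use it only for $k=m$.

\subsection{Conclusion}

Let $\psi=\sum_{k\ge k_0}\psi_k$, where $0\le\psi_k\le1$ is smooth and
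\begin{align*}
\psi_k&=1\quad\text{if }|v-w_ke_1|\le1\text{ and }x\cdot e_1\le D_k/4,\\
\psi_k&=0\quad\text{if }|v-w_ke_1|\ge2\text{ or }x\cdot e_1\ge D_k/2 .
\end{align*}
Put $X=\frac1N\sum_i\psi(z_i(1))$. A particle with $\psi_k>0$ has a velocity of class $k$ but is not of level $k$, so it acquired that velocity by a jump. Hence $X\le S_{k_0}(1)/N$, and by \eqref{off} we have $X\le\ell_m$ with probability at least $c$. On the other hand, the particles in $(*)$ have $\psi=1$ at time one.

In case (a), $X\ge ch_{k_0}k_0^{-10}$ with probability at least $c$, and this lower bound does not depend on $m$. So the variance of $X$ stays away from zero. Since
\[
\operatorname{Var}X=\la f^N_2(1)-f^N_1(1)^{\otimes2},\psi\otimes\psi\ra+O(1/N),
\]
statement (a) follows.

In case (b), \eqref{lln} applies. As $X\le\ell_m$ with probability at least $c$, it forces $\la f(1),\psi\ra=0$. By $(*)$ with $k=m$,
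\[
\|\Delta^N_1(1)\|\ge\E X\ge c\,\theta_mm^{-10}=c\,\ell_mm^{-16}\ge cN^{-1/2}(\log N)^{-17},
\]
because $\ell_m\ge(mN)^{-1/2}$ and $m\le\log N$. \hfill$\blacksquare$

\end{document}
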